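# Rainbow matchings in general graphs: 5n/2 + o(n) matchings suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any $\frac52 n+O(n^{4/5})$ matchings of size $n$ in an arbitrary graph have a rainbow matching of size $n$. The best previous bound was $3n-3$, and it is conjectured that $2n$ matchings suffice.

## 1. Introduction

Let $M_1,\dots,M_m$ be matchings in a graph, not necessarily distinct or disjoint. We call the indices *colours*. A matching is *rainbow* if its edges can be given distinct colours so that an edge of colour $i$ belongs to $M_i$. Let $g(n)$ be the least $m$ such that any $m$ matchings of size $n$, in any graph, have a rainbow matching of size $n$.

In bipartite graphs the corresponding number is $2n-1$, by results of Drisko [6] and Aharoni and Berger [1]. In general graphs $g(n)\ge 2n$ for even $n$. Following Barát, Gyárfás and Sárközy [5], it was conjectured in [2] that $g(n)=2n$ for even $n$ and $g(n)=2n-1$ for odd $n$. The known upper bounds are as follows.

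- Aharoni, Berger, Chudnovsky, Howard and Seymour [2] proved $g(n)\le 3n-2$. Holmsen and Lee [8] gave a topological proof.
- Aharoni, Briggs, Kim and Kim [3] proved $g(n)\le 3n-3$ for $n\ge3$. To our knowledge this is the best bound to date.

Fewer matchings are known to suffice if one asks only for a fractional matching [4], or if the given matchings have size $n+20n^{15/16}$ [10]. Neither result bounds $g(n)$.

We improve the leading constant from $3$ to $5/2$.

**Theorem.** *Let $n\ge1$ and $L\ge2$ be integers. If*
$$m\ \ge\ \Big(\frac52+\frac1{2L}\Big)(n-1)+36L^4,$$
*then any $m$ matchings of size $n$ in any graph have a rainbow matching of size $n$. In particular, taking $L=\lceil n^{1/5}\rceil$,*
$$g(n)\le \tfrac52\,n+O(n^{4/5}).$$

Already $L=2$ improves on $3n-3$ for every $n\ge 2309$. Asymptotically, the theorem closes half of the gap between the previous bound and the conjecture. It does not settle the conjecture.

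**Method.** We use a rainbow version of Edmonds's alternating forest with contracted blossoms [7]. Such a forest may use three colours per matching edge if its blossoms are built from triangles. Contracting longer odd cycles is cheaper, a fact also used in [3]. We choose a forest that is optimal for a weight which charges for every contraction, so that it uses at most about $5/2$ colours per matching edge.

We then run the "enriching edge" argument of [2] on top of this fixed forest. Optimality forces all relevant alternating paths to be short. This lets us borrow the colour of any forest edge that has many spare colours, since only a few edges ever need recolouring at once. (Repairing a few colour conflicts with spare colours is a standard device; see for example [10].) Finally, we use one well-chosen unused matching to show that the enriching process has fewer steps than there are available colours.

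## 2. A lemma on ordinary matchings

For a graph $G$, let $\nu(G)$ be its matching number, and let $D(G)$ be the set of vertices missed by some maximum matching. We use the following standard facts [9].

A matching $F$ is maximum if and only if it has no augmenting path. If $F$ is maximum, then $D(G)$ is the set of last vertices of $F$-alternating paths of even length (possibly zero) that start at a vertex missed by $F$.

Let $D_1,\dots,D_t$ be the vertex sets of the components of $G[D(G)]$. Let $X$ be the set of vertices outside $D(G)$ with a neighbour in $D(G)$, and let $Z$ be the set of remaining vertices. By the Gallai–Edmonds theorem, every $|D_i|$ is odd and
$$\nu(G)=\frac{|V(G)|+|X|-t}{2}=|X|+\frac{|Z|}2+\sum_i\frac{|D_i|-1}{2}.\tag{1}$$

The next lemma is a form of the main lemma of [2].

**Lemma 1.** *Let $M$ be a matching on $V(G)$, not necessarily contained in $G$, with $|M|>\nu(G)$. Then some $e\in M$ satisfies $\nu(G+e)>\nu(G)$ or $D(G+e)\ne D(G)$.*

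*Proof.* By (1), some $e\in M$ avoids $X$ and lies neither inside $Z$ nor inside any $D_i$. So $e$ joins two different sets $D_i$, or joins some $D_i$ to $Z$. Suppose $D(G+e)=D(G)$. In the first case adding $e$ decreases $t$ and preserves $X$. In the second it enlarges $X$ and preserves $t$. In both cases (1) rules out $\nu(G+e)=\nu(G)$. ∎

## 3. Frames

Fix $L\ge2$ and matchings $M_1,\dots,M_m$ on a finite vertex set $V$. Let $\rho$ be the largest size of a rainbow matching, and assume that $|M_i|>\rho$ for all $i$. Put
$$\Delta=m-\Big(\frac52+\frac1{2L}\Big)\rho .$$
We shall prove that $\Delta<36L^4$, which implies the theorem. We may assume $\Delta>0$.

### 3.1 Definitions

A *node system* is a family $\mathcal B$ of disjoint odd subsets of $V$, called *nodes*, together with pairwise disjoint sets of colours $I_B$ $(B\in\mathcal B)$. We require that for every $B\in\mathcal B$ and every $v\in B$, the set $B\setminus\{v\}$ has a rainbow perfect matching with colours in $I_B$. Put
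$$k=\sum_{B}\frac{|B|-1}2,\qquad r=\sum_B|I_B|-2k .$$

Contract every node to a single vertex. For a pair $e$ of distinct vertices after contraction, let its *list* $\lambda(e)$ be the set of colours $i\notin\bigcup_B I_B$ such that some edge of $M_i$ has image $e$. Let $\Gamma$ be the simple graph whose edges are the pairs with nonempty lists. A set of edges of $\Gamma$ is *colourable* if its members can be given distinct colours from their lists.

A colourable matching of size $s$ in $\Gamma$ *lifts* to a rainbow matching of size $s+k$. To see this, choose original edges of the assigned colours. They use at most one vertex of each node $B$, so we can add $(|B|-1)/2$ edges inside $B$ with colours from $I_B$.

A *frame* consists of a node system, a partition $V\setminus\bigcup\mathcal B=A\cup C$, and sets $S,F$ of edges of $\Gamma$, such that:

1. $S$ is a forest on $\mathcal B\cup A$, each of its edges joins a node to a vertex of $A$, and every vertex of $A$ has degree two in $S$;
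2. $F$ is a perfect matching of $C$;
3. $S\cup F$ is colourable;
4. $k+a+c=\rho$, where $a=|A|$ and $c=|F|$.

For $x\in A$, let $\beta(x)$ be the pair of nodes adjacent to $x$ in $S$. These pairs are distinct, since $S$ is a forest.

The *weight* of a frame is
$$\Phi=(L+1)k+a-2Lr .$$
There is a frame of weight zero: let $F$ be a maximum rainbow matching, let $A=\emptyset$, and make each uncovered vertex a node with empty colour set. There are finitely many frames.

**From now on, fix a frame with $\Phi$ maximum and, subject to this, with $k$ maximum.**

Fix an assignment $\varphi$ of distinct colours to the edges of $S\cup F$ from their lists. Let $U$ be the set of colours that are not used by $\varphi$ and lie in no $I_B$. Since $\Phi\ge0$, we have $r\le k/2+\rho/(2L)$. Hence
$$|U|=m-(2k+r+2a+c)\ \ge\ \Delta+\frac a2+\frac{3c}2.\tag{2}$$

For $T\subseteq A$, call an original edge *$T$-local* if it lies inside a node, or if for some $x\in T$ its image is $\beta(x)$ or an edge of $S$ at $x$.

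**Lemma 2.** *A matching has at most $k+|T|$ edges that are $T$-local.*

*Proof.* A component of the forest $S-(A\setminus T)$ with $t$ vertices of $T$ has $2t$ edges, and hence $t+1$ nodes. It therefore represents an odd subset of $V$. This subset contains at most $t+\sum(|B|-1)/2$ edges of the matching, where the sum is over the nodes of the component. Every $T$-local edge lies inside one of these subsets. Sum over the components. ∎

### 3.2 Three operations

Call a set $X$ of edges of $\Gamma$ *admissible* if $S\cup F\cup X$ is colourable. The colouring need not extend $\varphi$. Let $X$ be admissible and fix such a colouring.

Choose any one node as the *root* of each component of $S$. Every vertex of $A$ then has one parent and one child. Let $N$ consist of $F$ and the edges joining the vertices of $A$ to their children. Then $N$ is a matching of size $a+c$, and it covers all vertices of $\Gamma$ except the roots.

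**Augmenting.** The set $S\cup F\cup X$ contains no $N$-augmenting path. Such a path would give a colourable matching of size $a+c+1$, which would lift to a rainbow matching of size $\rho+1$.

**Growing.** Suppose $Bv\in X$, where $B$ is a node and $vw\in F$. Move $v$ to $A$, make $\{w\}$ a node with empty colour set, delete $vw$ from $F$, and add $Bv$ and $vw$ to $S$. This gives a frame with the same $k$ and with weight $\Phi+1$.

**Shrinking.** Suppose $Z\subseteq S\cup F\cup X$ is a cycle of length $2j+1$ that passes through a root and contains $j$ edges of $N$. Let $B^*$ be the subset of $V$ represented by the vertices of $Z$. Let $I_{B^*}$ consist of the colours of the edges of $Z$, together with the sets $I_B$ of the nodes on $Z$.

Then $B^*$ can serve as a node. Indeed, given $v\in B^*$, delete from $Z$ the vertex representing $v$, and lift the perfect matching of the remaining path.

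Replace the nodes on $Z$ by $B^*$, delete from $A$ and $S$ the vertices of $A$ on $Z$, and delete from $F$ and $C$ the $F$-edges on $Z$ and their ends. The parent of every non-root node on $Z$ also lies on $Z$. So all remaining edges of $S$ still join a vertex to its parent, and following parents always leads to $B^*$ or to an old root. Thus we again have a forest, and hence a frame.

In this operation $k$ increases by $j$, $r$ increases by $1$, and $a+c$ decreases by $j$. The weight therefore changes by at least
$$(L+1)j-j-2L=L(j-2).\tag{3}$$
By the choice of our frame, shrinking with $j\ge2$ is impossible.

After growing or shrinking, all edges that have not been contracted keep their colours. So operations can be performed in succession.

### 3.3 Forbidden configurations

**Lemma 3.** *If $X$ is admissible, then $S\cup F\cup X$ contains none of the following.*

- **(a)** *An edge from a node to $C$.*
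- **(b)** *An edge between two nodes that is not of the form $\beta(x)$.*
- **(c)** *An edge $\beta(x)$ and an edge from $x$ to a node outside $\beta(x)$.*
- **(d)** *Edges $\beta(x),\beta(y)$ with $x\ne y$, and a path $xv_1w_1\cdots v_sw_sy$ with $s\ge0$ and all $v_iw_i\in F$.*
- **(e)** *An edge $\beta(x)$, distinct edges $v_1w_1,\dots,v_Lw_L$ of $F$, and, for each $i$, an edge from $v_i$ to $\{x,w_1,\dots,w_{i-1}\}$.*

*Proof.* (a) Growing would increase the weight.

(b) Let the edge be $BB'$. If $B$ and $B'$ are in different components of $S$, take both as roots. Then $BB'$ is an augmenting path. Otherwise take $B$ as a root. The edge $BB'$ and the path in $S$ between its ends form a cycle that can be shrunk. Here $j\ge2$, because $BB'$ is not of the form $\beta(x)$.

(c) Let $\beta(x)=B_0B_1$, and let the other edge be $xB$. If $B$ and $x$ are in different components, take $B_0$ and $B$ as roots. Then $B_0B_1xB$ is an augmenting path.

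Otherwise, name the nodes so that $B$ and $B_0$ are in the same component of $S-x$, and take $B_0$ as a root. The path $B_0B_1xB$, followed by the path in $S$ from $B$ to $B_0$, is a cycle that can be shrunk. Since $B\neq B_0$, it has $j\ge2$.

(d) Write $\beta(x)=B_0B_1$ and $\beta(y)=B_0'B_1'$, and consider the walk
$$B_0\,B_1\,x\,v_1w_1\cdots v_sw_s\,y\,B_1'\,B_0' .$$
If $x$ and $y$ are in different components, take $B_0$ and $B_0'$ as roots. The walk is then an augmenting path.

Otherwise, name the nodes so that $B_0$ and $B_0'$ lie on the $x$–$y$ path in $S$ (possibly $B_0=B_0'$). Take $B_0$ as a root, so that $xB_1,yB_1'\in N$. The walk, followed by the path in $S$ from $B_0'$ to $B_0$, is a cycle that can be shrunk with $j\ge2$.

(e) Take an end of $\beta(x)$ as a root, and shrink the triangle formed by $x$ and $\beta(x)$. By (3), the weight drops by at most $L$. Now $x$ lies in a node, so we can grow $L$ times, using $v_1w_1,\dots,v_Lw_L$ in order. The resulting frame has weight at least $\Phi$ and larger $k$, a contradiction. ∎

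## 4. Borrowing colours

Call an edge $e$ of $\Gamma$ *heavy* if $|\lambda(e)\cap U|\ge L+2$. Let $Y$ be the set of heavy edges in $S\cup F$, and put
$$W=U\cup\varphi(Y),\qquad\text{so that}\qquad |W|=|U|+|Y| .$$
Let $H_0$ consist of $S\cup F$ and all heavy edges. Call an edge set *good* if it has the form $H_0\cup K$, where the edges of $K$ are assigned distinct colours of $W$ from their lists. A good set need not be colourable, but its small subsets are admissible.

**Lemma 4.** *A good set contains none of the configurations (a)–(e).*

*Proof.* Let $H=H_0\cup K$ be good. We claim that every $X\subseteq H\setminus(S\cup F)$ with $|X|\le L+2$ is admissible.

Start with $\varphi$ and give the edges of $X\cap K$ their assigned colours. Whenever one of these colours is $\varphi(f)$ with $f\in Y$, uncolour $f$. Every uncoloured edge of $S\cup F\cup X$ is now heavy. The number of uncoloured edges plus the number of edges with a colour from $U$ equals $|X|\le L+2$. So the colouring can be completed greedily from $U$, proving the claim.

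Configurations (a), (b), (c) and (e) have at most $L+1$ edges outside $S\cup F$. Configuration (d) has at most $L+2$ such edges if $s\le L-1$, and it contains (e) if $s\ge L$. Now apply Lemma 3. ∎

For a good set $H$, put $T(H)=\{x\in A:\beta(x)\in H\}$. A *route* in $H$ is a path
$$xv_1w_1\cdots v_sw_s$$
in $H$ with $x\in T(H)$, $s\ge0$ and all $v_iw_i\in F$. By (e), **every route has at most $L-1$ edges of $F$**.

Let $R(H)$ be the set of last vertices of routes in $H$. Thus $R(H)\subseteq A\cup C$ and $R(H)\cap A=T(H)$.

**Lemma 5.** *Let $H=H_0\cup K$ be good, and let $i\in W$ be a colour not used on $K$. Then there is an edge $e$ with $i\in\lambda(e)$ and $R(H+e)\supsetneq R(H)$.*

*Proof.* The set $H+e$ is good whenever $i\in\lambda(e)$. Suppose that $R(H+e)=R(H)$ for all such $e$, and put $T=T(H)$.

By (a), (b) and (c), applied to the sets $H+e$, every edge of $M_i$ that meets a node and avoids $A\setminus T$ is $T$-local. By Lemma 2, the number of edges of $M_i$ inside $T\cup C$ is therefore greater than
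$$\rho-(k+|T|)-(a-|T|)=c .$$

Let $G=H[T\cup C]$, and let $e$ be any one of these edges. The vertices of $G$ missed by $F$ are those of $T$. By (d), $F$ is a maximum matching of both $G$ and $G+e$. Consequently
$$D(G+e)=R(H+e)=R(H)=D(G).$$
This contradicts Lemma 1. ∎

**Lemma 6.** *If $H$ is good and $v\in R(H)$, then fewer than $3L$ vertices $w\in C$ satisfy $\lambda(vw)\cap U\ne\emptyset$.*

*Proof.* Write $H=H_0\cup K$. Take a route $P$ from some $x$ to $v$, with $s\le L-1$ edges of $F$. There is a set $K'\subseteq K$ with $|K'|\le L$ such that $H_0\cup K'$ contains $P$ and $\beta(x)$.

Suppose there are $3L$ such vertices $w$, and choose a colour of $U$ for each edge $vw$. These colours are distinct, because $v$ is an original vertex and each $M_i$ is a matching. At least $2L$ of them are not used on $K'$. The corresponding vertices $w$ meet at least $L$ edges of $F$, of which at least $L-s$ are not on $P$.

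Add to $K'$ one of these edges from $v$ to each of $L-s$ such edges of $F$. The resulting good set contains (e), a contradiction. ∎

## 5. Proof of the theorem

### 5.1 A reference colour

Call an edge of $\Gamma$ *marked* if it is of one of the following kinds:

- an edge of $S$;
- an edge $\beta(x)$;
- an edge $vw$ with $w\in C$ and $\lambda(vw)\cap U\neq\emptyset$, where $v\in R(H)$ for some good set $H$.

By Lemma 6 and (2), the number of marked edges is at most
$$3a+(3L-1)(a+2c)\le(6L+4)\Big(\frac a2+\frac{3c}2\Big)\le(6L+4)|U| .$$
A non-heavy edge has at most $L+1$ colours of $U$ in its list, and $U\ne\emptyset$ by (2). So some colour $q\in U$ belongs to the lists of at most
$$b=(6L+4)(L+1)$$
non-heavy marked edges. Fix such a $q$, and call these edges *exceptional*.

Let $J$ consist of the ends in $A\cup C$ of exceptional edges, together with all $x\in A$ for which $\beta(x)$ is exceptional. Then
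$$|J|\le 2b.\tag{4}$$

### 5.2 The enriching process

Starting from $H_0$, apply Lemma 5 once for each colour of $W\setminus\{q\}$. This gives good sets
$$H_0\subset H_1\subset\dots\subset H_{|W|-1}=H .$$
For each $t\ge1$ choose a *witness* in $R(H_t)\setminus R(H_{t-1})$. The witnesses are distinct, so
$$\text{the number of witnesses is } |U|+|Y|-1.\tag{5}$$

We now use $M_q$ to bound this number from above. Let $Q$ be the set of edges of $\Gamma$ whose lists contain $q$. Each vertex of $A\cup C$ lies in at most one edge of $Q$. Since the process did not use $q$, the set $H+e$ is good for each $e\in Q$. Lemma 4 and the definition of marked edges give:

- **(Q1)** No edge of $Q$ joins a node to $C$. Every edge of $Q$ between two nodes is of the form $\beta(x)$.
- **(Q2)** No edge of $Q$ joins two vertices of $T(H)$. Every edge of $Q$ from $T(H)$ to a node belongs to $S$.
- **(Q3)** Every edge $vw\in Q$ with $v\in R(H)$ and $w\in C$ is heavy or exceptional.

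### 5.3 Strands

Consider the graph on $C$ formed by $F$ and the heavy edges of $Q$ inside $C$. It is a union of two matchings and is contained in $H_0$. Call its components *strands*. The *size* of a strand is its number of $F$-edges. Each strand is of exactly one of the following types:

- a *double edge*, meaning an edge of $F$ that is also a heavy edge of $Q$;
- an alternating *cycle*, of size at least two;
- an alternating *path* that begins and ends with an edge of $F$, and whose ends lie in no heavy edge of $Q$ inside $C$.

Let $E$ be the set of vertices of $C$ that $M_q$ does not match to another vertex of $C$. By (Q3),
$$\text{every end of a path strand that lies in }R(H)\text{ belongs to }E\cup J.\tag{6}$$

Put $T_0=T(H_0)$. This is the set of $x\in A$ for which $\beta(x)$ is heavy. Call a path strand *anchored* if one of its ends, the *near end*, is joined by a heavy edge of $Q$ to some $x\in T_0$. The near end then lies in $E$.

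Following an anchored strand from $x$ gives a route in $H_0$. So half of the strand's vertices, including its other end (the *far end*), lie in $R(H_0)$. Moreover,
$$\text{no edge of }Q\text{ joins the far end of an anchored strand to }T(H).\tag{7}$$
Indeed, such an edge $e$ cannot end at $x$, which already lies in another edge of $Q$. So $H+e$ would contain (d). In particular, each anchored strand has exactly one anchoring edge.

Call an anchored strand *regular* if its far end lies in $E$. Let $p$ be the number of regular strands, and let $E'$ be obtained from $E$ by removing their $2p$ ends.

We claim that
$$M_q\text{ has at most }p+|J\cap C|\text{ edges between }T_0\text{ and }C.\tag{8}$$
By (Q3), each such edge is exceptional or heavy. If it is exceptional, its end in $C$ lies in $J\cap E$. If it is heavy, it anchors a strand. That strand is either regular or, by (6), has its far end in $J\setminus E$. Different edges give different vertices of $J\cap C$ or different regular strands, which proves (8).

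Let $T_1=T_0\cup\{x\in A:\beta(x)\in Q\}$. If $x\in T_1\setminus T_0$ then $\beta(x)$ is exceptional, so $T_1\setminus T_0\subseteq J\cap A$. Let $z$ be the number of vertices of $A\setminus T_1$ missed by $M_q$.

**Lemma 7.** $\;2z+|E'|\le 2|J|-2$.

*Proof.* By (Q1) and (Q2), every edge of $M_q$ is of at least one of the following kinds.

| Kind of edge | Upper bound on their number |
|---|---|
| meets $A\setminus T_1$ | $a-\lvert T_1\rvert-z$ |
| meets $T_1\setminus T_0$ | $\lvert J\cap A\rvert$ |
| is $T_1$-local | $k+\lvert T_1\rvert$, by Lemma 2 |
| joins $T_0$ to $C$ | $p+\lvert J\cap C\rvert$, by (8) |
| lies inside $C$ | $c-\lvert E\rvert/2=c-p-\lvert E'\rvert/2$ |

Adding these bounds gives $\rho+1\le|M_q|\le\rho+|J|-z-|E'|/2$. ∎

### 5.4 Counting witnesses

**Lemma 8.** *The set $A$ contains at most $\frac a2+|Y\cap S|+z+|E'|+|J|$ witnesses.*

*Proof.* At most $|J|$ witnesses lie in $J$. Any other witness $x\in A$ lies in $T(H)\setminus T_1$. We classify these witnesses by their partners in $M_q$.

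- At most $z$ of them have no partner.
- Suppose the partner of $x$ lies in a node. By (Q2), the corresponding edge of $Q$ belongs to $S$, so it is marked. It is not exceptional, since $x\notin J$. Hence it lies in $Y\cap S$. There are at most $|Y\cap S|$ such witnesses.
- Suppose the partner lies in $A$. By (Q2) it is outside $T(H)$, so it is not a witness. There are at most $a/2$ such witnesses.
- Suppose the partner $w$ lies in $C$, so that $w\in E$. It is not the near end of a regular strand, since $x\notin T_0$. It is not the far end of one, by (7). So $w\in E'$, and there are at most $|E'|$ such witnesses. ∎

**Lemma 9.** *The set $C$ contains at most $\frac{3c}2+|Y\cap F|+\binom L2\big(|E'|+|J|\big)$ witnesses.*

*Proof.* The sizes of the strands add up to $c$. We consider a strand of size $s$ that meets $R(H)$, and compare its number of witnesses with $3s/2$.

*Double edges.* There are at most $2\le\frac32+1$ witnesses, and the edge belongs to $Y\cap F$.

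*Cycles.* Let $t$ be least such that $R(H_t)$ meets the strand. Take a route in $H_t$ ending in the strand, cut it just after its first $F$-edge in the strand, and continue around the cycle. This shows that at least $s$ vertices of the strand lie in $R(H_t)$. By the minimality of $t$, at most one of these is a witness. So there are at most $s+1\le 3s/2$ witnesses, as $s\ge2$.

*Anchored paths.* At least $s$ vertices lie in $R(H_0)$, so there are at most $s$ witnesses.

*Unanchored paths.* Cutting and continuing a route as above shows that an end of the strand lies in $R(H)$. By (6), this end belongs to $E'\cup J$. So at most $|E'|+|J|$ unanchored path strands meet $R(H)$. It remains to show that each contains at most $\frac{3s}2+\binom L2$ witnesses.

Number the $F$-edges of the strand $1,\dots,s$ in order, and put $\delta(i)=\min(i,s+1-i)$ for $0\le i\le s+1$. We claim that if the $t$-th $F$-edge of a route in $H$ is edge number $i$ of the strand, then
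$$\delta(i)\le\sum_{l=1}^t(L-l).$$

Cut the route just after this edge, and try to continue along the strand. Since a route has at most $L-1$ edges of $F$, we cannot add $L-t$ more. So there is an index $i'$ with $|i-i'|\le L-t$ which is $0$, or $s+1$, or the number of an earlier $F$-edge of the route. Since $\delta(i)\le\delta(i')+L-t$, the claim follows by induction on $t$.

Thus every $F$-edge of the strand that meets $R(H)$ has $\delta(i)\le\binom L2$. There are at most $L(L-1)$ such edges. The number of witnesses in the strand is therefore at most
$$2\min\{s,\,L(L-1)\}\le\frac{3s}2+\binom L2 .$$

Summing over all strands proves the lemma. ∎

### 5.5 Conclusion

By (5) and Lemmas 8 and 9,
$$|U|+|Y|-1\ \le\ \frac a2+\frac{3c}2+|Y|+\Big(1+\binom L2\Big)\big(z+|E'|+|J|\big).$$
By Lemma 7 and (4), we have $z+|E'|+|J|\le3|J|-2\le 6b-2$. Together with (2), this gives
$$\Delta\le1+(3b-1)(L^2-L+2)<3b\,(L^2-L+2)=6(3L+2)(L^3+L+2).$$
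For $L\ge2$ we have $3L+2\le4L$ and $L^3+L+2\le\frac32L^3$. Hence $\Delta<36L^4$.

Finally, suppose that $m$ matchings of size $n$ have no rainbow matching of size $n$. Then $\rho\le n-1$, so the argument above applies and gives
$$m<\Big(\frac52+\frac1{2L}\Big)(n-1)+36L^4 .$$
This proves the theorem. ∎
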